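\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\C}{\mathcal{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\F}{\mathbb{F}}

\begin{document}
\title{A Direct Counting Proof of the Access Cost Bound for Code Conversion into LRCs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Convertible codes allow a storage system to merge several codewords into one while reading and writing few symbols. Shi, Fang and Gao proved a lower bound on this access cost when the final code has $(r,\delta)$-locality. The simplest derivation known to us, due to Gruica, Jany and Kruglik, passes through generalized Hamming weights and quotes the Singleton-type bound for locally repairable codes (LRCs). We prove the full bound directly from the definitions, by listing the coordinates one recovery set at a time and counting the positions at which two codewords can first differ. The proof quotes no earlier result and uses no linear algebra, so it also applies to nonlinear codes. We then give short proofs of the three existence theorems with which Shi, Fang and Gao showed that the bound is attained.
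\end{abstract}

\section{Introduction}

A distributed storage system guards against the loss of nodes by storing its data as codewords of an erasure code. The right amount of redundancy depends on how often devices fail, and this changes as they age, so space can be saved by changing the code from time to time \cite{KRG}. Maturana and Rashmi \cite{MR} called this operation code conversion and measured it by its access cost, the number of symbols read or written. We consider the merge regime, in which $t$ initial codewords become one final codeword.

\subsection{Related work}

The optimal access cost of merging MDS codes was found in \cite{MR}, and Ge, Cai and Tang \cite{GCT1} extended the result to initial codes with unequal parameters. Kong \cite{Kong} obtained a lower bound for final codes with locality $r$. Shi, Fang and Gao \cite[Theorem III.3]{SFG} proved the general bound, in which the final code has $(r,\delta)$-locality and the initial codes are arbitrary linear codes. Ge, Cai and Tang \cite{GCT2} independently treated initial codes with equal parameters. In both papers the hard part is the read cost, which is handled by a delicate selection of subsets of the recovery sets.

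Gruica, Jany and Kruglik \cite{GJK} later bounded the numbers of unchanged and read symbols in terms of the generalized Hamming weights of the final code. They recover the corresponding inequalities of \cite{SFG} by estimating these weights. For this they show that a subcode restricted to its support inherits locality, and then apply the Singleton-type bound of \cite{PKLK}. Their general bounds were extended to nonlinear codes in \cite{GCT3} by means of entropy/length profiles.

\subsection{Main Contributions and Comparison}

\begin{itemize}
\item Our main result is a simpler proof of the lower bound of \cite{SFG}, including the finer inequalities of Theorems III.1 and III.2 there. It consists of one short count (Lemma \ref{lem:pivot}), applied twice. Table \ref{tab} compares it with the earlier proofs.
\item As a supplement, we reprove the existence results \cite[Theorems IV.1, V.1 and VI.2]{SFG}. The first two follow from one partial fraction formula, without function field theory. The third follows by adding up the local parts of a codeword, without block matrix elimination.
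\end{itemize}

\begin{table}[h]
\caption{What the Proofs of the Lower Bound Use}\label{tab}
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|p{8cm}|c|}
\hline
\textbf{Proof} & \textbf{Steps} & \textbf{Quoted bound}\\ \hline
\cite{SFG}, \cite{GCT2} & A subcode argument for writes; a selection of subsets of recovery sets and a case analysis for reads & Singleton-type bound\\ \hline
\cite{GJK} & Bounds by generalized Hamming weights; inheritance of locality; substitution of the resulting weight estimate & Singleton-type bound\\ \hline
Section \ref{sec:bound} & One count of first differences, applied to two sets & None\\ \hline
\end{tabular}
\end{table}

The idea of fixing some initial codewords and studying the part of the final codeword that can still vary is not ours; it appears in \cite{SFG,GCT2,GJK,GCT3}. For linear codes, Lemma \ref{lem:pivot} also has the same numerical content as the weight estimate in \cite{GJK}. Our contribution is its proof and its form. The first differences are read off from one fixed ordering, which replaces the iterative procedures behind the Singleton-type bound \cite{GHSY,PKLK,FY}. The lemma also has a free integer parameter, and the floors and ceilings of the theorem are simply choices of that parameter.

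\subsection{Organization of the Paper}

Section \ref{sec:pre} fixes the definitions, and Section \ref{sec:bound} contains the complete proof of the lower bound. Sections \ref{sec:same} and \ref{sec:mixed} treat the constructions, and Section \ref{sec:end} concludes.

\section{Preliminaries}\label{sec:pre}

\subsection{Locally Repairable Codes}

Write $[n]=\{1,\dots,n\}$. A code of length $n$ and dimension $k\ge1$ is a set of $q^k$ words of length $n$ over an alphabet of size $q$.

\begin{definition}[\cite{GHSY,PKLK}]
A code has \emph{$(r,\delta)$-locality} if its coordinates are covered by \emph{recovery sets} $J$ with $|J|\le r+\delta-1$, such that any two codewords that differ on $J$ differ in at least $\delta$ positions of $J$.
\end{definition}

Throughout, $r$ and $\delta$ are positive integers and
\[ m=r+\delta-1. \]
We allow $\delta=1$, for which the condition is vacuous. The minimum distance $d$ of a code with $(r,\delta)$-locality satisfies the Singleton-type bound \cite{PKLK}
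\begin{equation}\label{eq:sing}
d\le n-k+1-(\lceil k/r\rceil-1)(\delta-1),
\end{equation}
and the code is an \emph{optimal $(r,\delta)$-LRC} if equality holds. Thus an optimal $(1,1)$-LRC is an MDS code. We do not assume \eqref{eq:sing}; it is a by-product of our proof (Remark \ref{rem:sing}).

\subsection{Generalized Merge-Convertible Codes}

\begin{definition}[\cite{MR,GCT1}]
Let $t\ge2$. A \emph{$(t,1)_q$ generalized merge-convertible code} consists of initial codes $\C^{I_i}$ of length $n_{I_i}$ and dimension $k_{I_i}$ for $i\in[t]$, a final code $\C^F$ of length $n_F$ and dimension $k_F=\sum_i k_{I_i}$, and a bijection
\[ \phi:\C^{I_1}\times\dots\times\C^{I_t}\longrightarrow\C^F. \]
The final coordinates are partitioned into sets $\U_1,\dots,\U_t$ of \emph{unchanged} symbols and a set $\W$ of \emph{written} symbols. Each $\U_i$ is identified with a set of coordinates of $\C^{I_i}$, and $\C^{I_i}$ also has a set $\R_i$ of \emph{read} coordinates, which may meet $\U_i$. For $c=\phi(c_1,\dots,c_t)$ we require that $c|_{\U_i}=c_i|_{\U_i}$, and that $c|_{\W}$ be a function of $c_1|_{\R_1},\dots,c_t|_{\R_t}$.
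\end{definition}

The read, write and total access costs are
\[ \rho_r=\sum_i|\R_i|,\qquad \rho_w=n_F-\sum_i|\U_i|,\qquad \rho=\rho_r+\rho_w. \]
A convertible code is \emph{access-optimal} if no convertible code with the same parameters has smaller $\rho$. Its \emph{per-symbol read cost} is the sum, over the written symbols, of the number of initial symbols used to compute each one. This is at least the number of symbols that must be read.

\section{Lower Bound on the Access Cost}\label{sec:bound}

The lemma says how many symbols of an erased set $S$ suffice to restore the rest.

\begin{lemma}\label{lem:pivot}
Let $\C$ be a code with $(r,\delta)$-locality and minimum distance $d$, and let $S$ be a set of coordinates. There is a set $P\subseteq S$ such that every codeword is determined by its symbols outside $S$ together with its symbols in $P$, and
\begin{equation}\label{eq:pivot}
|P|\le\max\{\,jr,\ |S|-d+1-j(\delta-1)\,\}\qquad\text{for every integer }j\ge0.
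\end{equation}
\end{lemma}

\begin{proof}
Let $J_1,J_2,\dots$ be the recovery sets. Order the coordinates so that the \emph{segments} $L_g=J_g\setminus(J_1\cup\dots\cup J_{g-1})$ follow one another. Call a position a \emph{pivot} if it is the first position of disagreement of some two codewords that agree outside $S$, and let $P$ be the set of pivots. Distinct codewords that agree outside $S$ differ at a pivot, which is the first assertion.

Suppose that two such codewords first differ at $p\in L_g$. They agree on the earlier segments, which cover $J_g\setminus L_g$. So they differ in at least $\delta$ positions of $L_g$, and in at least $d$ positions altogether. All these positions lie in $S$, and none precedes $p$. Therefore:
\begin{itemize}
\item the last pivot of a segment is followed, in that segment, by at least $\delta-1$ elements of $S\setminus P$, and so a segment has at most $r$ pivots;
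\item the last pivot of all is followed by at least $d-1$ elements of $S\setminus P$.
\end{itemize}
If at most $j$ segments contain pivots, then $|P|\le jr$. Otherwise the first $j$ such segments and the positions after the last pivot are disjoint, and together they contain at least $j(\delta-1)+d-1$ elements of $S\setminus P$.
\end{proof}

We can now prove the main theorem. Inequalities \eqref{eq:write} and \eqref{eq:read} are \cite[Theorem III.3]{SFG}. Part (a) is Theorem III.1 of that paper, and parts (b) and (c), with $x=\max\{\Delta_i,0\}$, are its Theorem III.2.

\begin{theorem}\label{thm:main}
Consider a $(t,1)_q$ generalized merge-convertible code whose final code has $(r,\delta)$-locality and minimum distance $d_F$. For $i\in[t]$ put
\begin{gather*}
u_i=k_{I_i}+n_F-k_F-d_F+1-\left(\left\lceil\frac{k_F-k_{I_i}}{r}\right\rceil-1\right)(\delta-1),\\
\Delta_i=|\U_i\setminus\R_i|-d_F+1,\qquad \widetilde\Delta_i=u_i-d_F+1.
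\end{gather*}
Then the following hold.
\begin{enumerate}
\item[(a)] $|\U_i|\le u_i$, and hence $\Delta_i\le\widetilde\Delta_i$.
\item[(b)] $|\R_i|\ge k_{I_i}-x+(\delta-1)\lfloor x/m\rfloor$ for every integer $x\ge\max\{\Delta_i,0\}$.
\item[(c)] If $d_F>n_{I_i}-k_{I_i}+1$, then $\Delta_i\le0$ and $|\R_i|\ge k_{I_i}$.
\end{enumerate}
Consequently
\begin{align}
\rho_w&\ge-(t-1)(n_F-k_F)+t(d_F-1)+\sum_{i=1}^t\left(\left\lceil\frac{k_F-k_{I_i}}{r}\right\rceil-1\right)(\delta-1),\label{eq:write}\\
\rho_r&\ge k_F-\sum_{\substack{i\in[t]:\ \widetilde\Delta_i>0,\\ d_F\le n_{I_i}-k_{I_i}+1}}\left(\widetilde\Delta_i-(\delta-1)\left\lfloor\frac{\widetilde\Delta_i}{r+\delta-1}\right\rfloor\right),\label{eq:read}
\end{align}
and $\rho$ is at least the sum of the two right-hand sides.
\end{theorem}

\begin{proof}
(a) Apply Lemma \ref{lem:pivot} to $\C^F$, with $S$ the complement of $\U_i$. The final symbols outside $S$ are copied from $c_i$. So $c_i$ and $|P|$ further symbols determine the final codeword, and $q^{k_F}\le q^{k_{I_i}+|P|}$. For $j=\lceil(k_F-k_{I_i})/r\rceil-1$ we have $0\le jr<k_F-k_{I_i}\le|P|$, so \eqref{eq:pivot} gives
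\[ k_F-k_{I_i}\le n_F-|\U_i|-d_F+1-j(\delta-1). \]
This says that $|\U_i|\le u_i$.

(b) Apply the lemma with $S=\U_i\setminus\R_i$. The final symbols outside $S$ are determined by $c_i|_{\R_i}$ and the other $t-1$ initial codewords. Counting as before gives $k_F\le|\R_i|+(k_F-k_{I_i})+|P|$, so
\begin{equation}\label{eq:key}
k_{I_i}-|\R_i|\le\max\{jr,\ \Delta_i-j(\delta-1)\}\qquad(j\ge0).
\end{equation}
For $j=\lfloor x/m\rfloor$, both terms of the maximum are at most $x-j(\delta-1)$.

(c) The hypothesis gives $\Delta_i\le n_{I_i}-|\R_i|-d_F+1<k_{I_i}-|\R_i|$. Then \eqref{eq:key} with $j=0$ forces $\Delta_i<k_{I_i}-|\R_i|\le0$.

Summing (a) over $i$ gives \eqref{eq:write}. For \eqref{eq:read}, use (c) where it applies, use (b) with $x=\max\{\widetilde\Delta_i,0\}$ elsewhere, and sum over $i$.
\end{proof}

\begin{remark}
In \cite{SFG}, inequality \eqref{eq:read} is obtained from the case $x=\Delta_i$ by replacing $\Delta_i$ with $\widetilde\Delta_i$. For $\delta\ge3$ this step needs justification, because $x-(\delta-1)\lfloor x/m\rfloor$ is not monotone: it drops from $r+\delta-2$ to $r$ between $x=m-1$ and $x=m$. Part (b) holds for all larger $x$, so the issue does not arise here.
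\end{remark}

\begin{remark}\label{rem:sing}
Taking $S=[n]$ in Lemma \ref{lem:pivot} gives $k\le|P|$, and the choice $j=\lceil k/r\rceil-1$ then gives \eqref{eq:sing}.
\end{remark}

\section{Construction of Access-Optimal Codes Between MDS Codes and Between $(r,\delta)$-LRCs}\label{sec:same}

From now on all codes and conversions are linear over $\F_q$. The codes of this section are Tamo--Barg codes \cite{TB} on orbits in the projective line \cite{JMX}, written in partial fractions. For $m=1$ they are Cauchy codes. The use of a group to move evaluation points comes from \cite{Kong,SFG}, and Cauchy matrices on multiplicative and additive subgroups were used for conversion in \cite{RKSVK}.

Represent each point of the projective line over $\F_q$ by a fixed vector of $\F_q^2$, and each element of $\mathrm{PGL}_2(q)$ by a fixed matrix. A nonzero binary form of degree $e$ vanishes at no more than $e$ points. A nonscalar matrix has at most two eigenlines, so a subgroup of order $e$ has at least $(q+3-2e)/e$ \emph{regular} orbits, that is, orbits of size $e$.

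Let $\HH\le\mathrm{PGL}_2(q)$ have order $m$, and call its regular orbits \emph{blocks}. For a block $O$ put $h_O(X)=\prod_{y\in O}\det(y,X)$. Let $A$ be a union of $k\ge1$ blocks and $B$ a union of $l\ge1$ other blocks. The code $\C(A,B)$ encodes a family $(f_O)_{O\subseteq A}$ of binary forms of degree $r-1$ as
\begin{equation}\label{eq:code}
c(y)=f_O(y)\quad(y\in O\subseteq A),\qquad c(z)=\sum_{O\subseteq A}\frac{f_O(z)}{h_O(z)}\quad(z\in B).
\end{equation}

\begin{lemma}\label{lem:code}
$\C(A,B)$ is an optimal $(r,\delta)$-LRC of length $(k+l)m$, dimension $kr$ and minimum distance $lm+\delta$. Any $r$ symbols in a block determine the rest of that block.
\end{lemma}

\begin{proof}
Up to a constant, $h_O(X)=\prod_{\sigma\in\HH}\det(\sigma y,X)$ for any $y\in O$. Let $\tau\in\HH$. We have $\det(\sigma y,\tau X)=\det(\tau)\det(\tau^{-1}\sigma y,X)$, and the matrices $\tau^{-1}\sigma$ run through the chosen representatives of $\HH$ up to scalars. Hence $h_O(\tau X)/h_O(X)$ is a nonzero constant that does not depend on $O$. So for $O,O'\subseteq A$ the ratio $h_{O'}/h_O$ is constant on each block of $B$. Fix $O'$. On each block of $B$, the function $h_{O'}c$ then agrees with a form of degree $r-1$, as $c$ itself does on each block of $A$. Thus on any block $c$ is either zero or has at most $r-1$ zeros. This proves the locality, the dimension and the last assertion.

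Suppose that exactly $w\ge1$ of the $f_O$ are nonzero. Put $N=\sum_O f_O\prod_{O'\ne O}h_{O'}$, where $O$ and $O'$ range over those $w$ blocks. On those blocks and on $B$, the form $N$ has the same zeros as $c$; in particular $N\ne0$. Its degree is $(w-1)m+r-1$, so $c$ has weight at least
\[ (w+l)m-(w-1)m-(r-1)=lm+\delta. \]
This meets \eqref{eq:sing}.
\end{proof}

The case $r=\delta=1$ of the next theorem is \cite[Theorem IV.1]{SFG}, and the case $\delta\ge2$ is \cite[Theorem V.1]{SFG}.

\begin{theorem}\label{thm:same}
Let $\HH\le\G\le\mathrm{PGL}_2(q)$ with $|\HH|=m$ and $|\G|=ml$. Suppose that
\[ 2\le t\le l\le\min\{k,l'\},\qquad (k+1)ml\le q+3-2ml,\qquad (k+l')m\le q+3-2m. \]
Then there is an access-optimal generalized merge-convertible code from $t$ optimal $(r,\delta)$-LRCs of length $(k+l')m$ and dimension $kr$ to an optimal $(r,\delta)$-LRC of length $(kt+l)m$ and dimension $tkr$, with $\rho_r=trl$ and $\rho_w=lm$. For $m=1$ its per-symbol read cost is also optimal. If $\HH$ is normal in $\G$, in particular if $m=1$, the initial codes can be taken to be identical.
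\end{theorem}

\begin{proof}
Choose $k+1$ regular $\G$-orbits, each of which is a union of $l$ blocks. Call one of them $B$. Inside the others choose disjoint sets $A_1,\dots,A_t$, each a union of $k$ blocks. There are at least $k+l'$ blocks in all, so $B$ extends to a union $B_i$ of $l'$ blocks disjoint from $A_i$. Put
\[ \C^{I_i}=\C(A_i,B_i),\qquad \C^F=\C(A_1\cup\dots\cup A_t,\,B). \]
By \eqref{eq:code}, we convert by keeping each $c_i|_{A_i}$ and writing $c(z)=\sum_i c_i(z)$ for $z\in B$. By Lemma \ref{lem:code} it suffices to read $r$ symbols of each $c_i$ in each block of $B$. So $\rho_r=trl$ and $\rho_w=lm$.

For these parameters Theorem \ref{thm:main} has $u_i=km$ and $\widetilde\Delta_i=(k-l)m-\delta+1$. Part (a) gives $\rho_w\ge lm$, and part (b) with $x=(k-l)m$ gives $|\R_i|\ge lr$. Hence the code is access-optimal. For $m=1$ its per-symbol read cost is $tl$, which equals the lower bound on $\rho_r$.

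Now suppose that $\HH$ is normal, so that $\G$ permutes the blocks. Let $A_1$ consist of one block from each of the $k$ chosen orbits other than $B$. Take $\sigma_1=1,\sigma_2,\dots,\sigma_t$ in distinct cosets of $\HH$, put $A_i=\sigma_iA_1$, and represent the points of $A_i$ by the vectors $\sigma_iy$ with $y\in A_1$. Use $\C(A_1,B_1)$ for every initial code. If $c_i$ encodes $(f_O)$, assign the form $f_O\circ\sigma_i^{-1}$ to the block $\sigma_iO$ of the final code. Then $c(\sigma_iy)=c_i(y)$. Moreover $h_{\sigma_iO}(z)=\det(\sigma_i)^m h_O(\sigma_i^{-1}z)$, so by homogeneity the contribution of $c_i$ to $c(z)$ is a fixed multiple of its symbol at the point $\sigma_i^{-1}z\in B$. The costs are therefore the same as before.
\end{proof}

\begin{remark}
The proof in \cite{SFG} uses identical initial codes and requires coset representatives of $\HH$ to carry blocks to blocks, which is the normal case above.
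\end{remark}

\section{Construction of Access-Optimal Codes From MDS Codes To an $(r,\delta)$-LRC}\label{sec:mixed}

The codes in this section are those of \cite[Theorem VI.2]{SFG}, which build on the parity-check constructions of \cite{Jin,XY,GCT1}. Only the verification is different. For a function $v$ from a subset of $\F_q$ to $\F_q$, put $M_e(v)=\sum_\alpha v(\alpha)\alpha^e$, with $0^0=1$. By the Vandermonde determinant, a nonzero $v$ with $M_0(v)=\dots=M_{e-1}(v)=0$ has weight greater than $e$.

\begin{theorem}\label{thm:mixed}
Let $s,\delta\ge2$ and $a,t'\ge1$. Put $t=st'$, $r=sk+a$ and $d=at'+\delta$. Suppose that $d\le k$, that $t'r+\delta-1\le q$, and that $k+d-1\le n_{I_i}\le q$ for $i\in[t]$. Then there is an access-optimal generalized merge-convertible code from $[n_{I_i},k]$ MDS codes, $i\in[t]$, to an optimal $(r,\delta)$-LRC of length $t'm$, dimension $tk$ and minimum distance $d$.
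\end{theorem}

\begin{proof}
\emph{The final code.} Choose disjoint sets $X_1,\dots,X_{t'},\Gamma\subseteq\F_q$ with $|X_g|=r$ and $|\Gamma|=\delta-1$. Let $\C^F$ consist of the tuples $(v_1,\dots,v_{t'})$ of functions $v_g:X_g\cup\Gamma\to\F_q$ such that
\[ M_e(v_g)=0\quad(g\in[t'],\ 0\le e\le\delta-2),\qquad \sum_g M_e(v_g)=0\quad(\delta-1\le e\le d-2). \]
The first set of checks gives $(r,\delta)$-locality. In each $X_g$ choose $s$ disjoint sets of size $k$, and call the resulting $t$ sets $\U_1,\dots,\U_t$. The remaining coordinates form $\W$. Its size $t'(a+\delta-1)$ equals the number of checks.

Given a codeword, extend each $v_g$ by zero and put $v=\sum_g v_g$. If $v=0$, then each $v_g$ is supported on $\Gamma$ and so is zero by its local checks. Since $M_e(v)=0$ for $0\le e\le d-2$, every nonzero codeword therefore gives a function $v$ of weight at least $d$. This has two consequences. The minimum distance is at least $d$. Also, no nonzero codeword is supported on $\W$, since its $v$ would have weight at most $at'+\delta-1<d$.

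So the square check matrix on $\W$ is invertible. The $tk$ symbols on $\U_1\cup\dots\cup\U_t$ are thus arbitrary, and the symbols on $\W$ are linear functions of the values $M_e(v|_{\U_i})$ with $0\le e\le d-2$. Since $tk=t'r-at'$ and $at'+k<r$, we have
\begin{equation}\label{eq:ceil}
\lceil tk/r\rceil=\lceil(t-1)k/r\rceil=t'.
\end{equation}
Hence $\C^F$ meets \eqref{eq:sing}.

\emph{The initial codes.} Choose $\R_i\subseteq\F_q\setminus\U_i$ of size $d-1$, and put $Y=\U_i\cup\R_i$. On any $n_{I_i}$ elements of $\F_q$ that include $Y$, let $\C^{I_i}$ be the generalized Reed--Solomon code with codewords
\[ c_i(\alpha)=f(\alpha)\prod_{\beta\in Y\setminus\{\alpha\}}(\alpha-\beta)^{-1},\qquad \deg f<k. \]
For $0\le e\le d-2$, Lagrange interpolation shows that $M_e(c_i|_Y)$ is the coefficient of $T^{k+d-2}$ in $T^ef(T)$, which is zero. So $M_e(c_i|_{\U_i})=-M_e(c_i|_{\R_i})$. Keeping $\U_i$ and reading $\R_i$ therefore produces the final codeword. The conversion is bijective because $\U_i$ is an information set of $\C^{I_i}$.

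\emph{Optimality.} By \eqref{eq:ceil}, Theorem \ref{thm:main} has $u_i=k$. Part (b) with $x=k-d+1<m$ gives $|\R_i|\ge d-1$. The construction attains both bounds.
\end{proof}

\section{Conclusion}\label{sec:end}

The lower bound on the access cost of merging into an $(r,\delta)$-LRC follows from one count of first differences. Applied outside the unchanged symbols of an initial codeword, the count bounds the write cost. Applied to those of its unchanged symbols that are not read, it bounds the read cost. The constructions of \cite{SFG} that attain the bound also have short proofs. We have not considered the split regime, and it would be interesting to know whether the same count gives tight bounds there.

\end{document}
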